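\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cond}{cond}

\title{A convergence theory for restricted additive Schwarz\\
preconditioners with standard coarse spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

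\begin{document}
\maketitle

\begin{abstract}
Restricted additive Schwarz (RAS) is the usual Schwarz preconditioner in
practice, but it is not symmetric and the theory of additive Schwarz (AS) does
not apply to it. For symmetric diagonally dominant M-matrices, and under a
local condition at the cross points, we bound the convergence of GMRES with RAS
in terms of the stable decomposition constant of AS. For diffusion problems on
non-obtuse meshes with small overlap $\delta$, the original RAS method with the
piecewise linear coarse space converges at the rate $1-c\sqrt{\delta/H}$, for
any number of subdomains. With a locally computed partition of unity, RAS can
be combined with any coarse space, including GenEO with any threshold. Explicit
examples show that two-level RAS can be singular, or not scalable, when the
hypotheses are dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

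The restricted additive Schwarz (RAS) preconditioner of Cai and
Sarkis~\cite{CS} differs from additive Schwarz (AS) only by a partition of
unity applied to the local solutions. It needs less communication and usually
fewer iterations, and it is the default Schwarz preconditioner of PETSc. Yet
its theory is far less developed. For AS with subdomains of size $H$, overlap
$\delta$ and a piecewise linear coarse space, Dryja and Widlund~\cite{DW}
proved that the condition number is $O(1+H/\delta)$. With the GenEO coarse
space~\cite{GenEO,DJN} and a threshold $\tau$, it is $O(1+\tau)$. Both results
rely on the symmetry of the preconditioner.

For RAS, Frommer and Szyld~\cite{FS} proved that the one-level fixed point
iteration converges for M-matrices, in a weighted maximum norm. This iteration
is a discrete form of the parallel Schwarz method~\cite{EG}, which is also
studied through the maximum principle~\cite{Lions,CHS}. Such arguments account
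neither for Krylov acceleration nor for a Galerkin coarse correction. Cai,
Dryja and Sarkis~\cite{CDS} obtained condition number bounds for a symmetric
variant, RAS with harmonic overlap, and Sarkis and Dryja~\cite{SD} obtained
bounds for RAS in one dimension. Krzysik, Southworth and Al~Daas~\cite{KSA}
recently showed that RAS need not be a contraction in the energy norm, which
puts it outside the usual two-level theory.

The closest results are those of Nataf and Parolin~\cite{NP} and of Strehlow,
Ma and Scheichl~\cite{SMS}, see also~\cite{HL}. There a spectral coarse space
is enlarged until the two-level error propagation operator becomes a
contraction. For symmetric positive definite (SPD) matrices, the bound
of~\cite{NP} on its norm is $\sqrt{k_0k_1\tau}$, where $k_0,k_1\ge1$ are
overlap constants, so it yields convergence only for $\tau<1/(k_0k_1)$. The
experiments of~\cite{NP} are scalable already with $\tau=10$, and also with the
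standard GenEO space, for which that paper points out the lack of a theory. To
our knowledge, the scalability of RAS with a standard coarse space has remained
open even for the Laplacian on a square divided into squares.

In this work we obtain such a theory for the M-matrices that arise from scalar
diffusion. The results are the following.
\begin{itemize}
\item An algebraic bound for GMRES with RAS in terms of the constant $\kappa$
  of the AS theory (Theorem~\ref{th:main}). For one-level RAS the rate is
  $1-c/\sqrt\kappa$, as for conjugate gradients with AS.
\item The Dryja--Widlund estimate for the unmodified RAS method
  (Theorem~\ref{th:DW}). For linear elements on non-obtuse meshes of size $h$,
  with cross points and $\delta\le cH$, the error bound after $n$ iterations is
  $C\sqrt{H/h}\,\exp(-cn\sqrt{\delta/H})$.
\item Bounds for arbitrary coarse spaces, in particular for GenEO with any
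  threshold. One may either keep the partition of unity and adapt the coarse
  correction (Corollary~\ref{cor:damped}), or keep the coarse correction and
  adapt the partition of unity (Theorem~\ref{th:rho}).
\item Examples in which RAS is singular or not scalable although AS behaves
  well.
\end{itemize}

The starting point is the probabilistic reading of Schwarz iterations, due to
Lions~\cite{Lions}. From the associated Markov chain we build a weight on the
artificial boundaries. For this weight the RAS iteration is non-expansive, and
the inverse of the preconditioned matrix is self-adjoint up to a term of lower
order. The spectrum is then confined to a cusp at the origin, where polynomials
converge as fast as on an interval.

The algebraic analysis is carried out in \S~\ref{sec:abstract} and applied in
\S~\ref{sec:practical}. The counterexamples are in \S~\ref{sec:comparison}.

\section{Abstract analysis}\label{sec:abstract}

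\subsection{Setting}

We solve a linear system whose matrix $A=(a_{xy})$ is indexed by a finite set
$\cN$. The following assumption is in force unless stated otherwise.

\begin{assumption}\label{ass:M}
The matrix $A$ is real and SPD, $c_{xy}:=-a_{xy}\ge0$ for $x\ne y$, and
$s:=A\one\ge0$.
\end{assumption}

Vectors are complex functions on $\cN$, and their products, moduli and
inequalities are entrywise. A vector also stands for the corresponding diagonal
matrix. We write $\one_U$ for the indicator of a set $U$, $U^c=\cN\setminus U$,
$\langle f\rangle=\sum_xf(x)$ and $(u,v)_A=v^*Au$. For $\mu\ge0$ we set
$(u,v)_\mu=\langle\mu u\bar v\rangle$, with seminorm $\|\cdot\|_\mu$. Let
\[
 \Gamma(u,v)(x):=\sum_{y\ne x}c_{xy}\,(u(x)-u(y))\,(\bar v(x)-\bar v(y))
 +s(x)u(x)\bar v(x).
\]
Expanding both sides gives two classical identities, the second one for real
$\rho$:
\begin{align}
 \Gamma(u,v)&=\bar v\,Au+u\,A\bar v-A(u\bar v),\label{eq:gamma}\\
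 \|\rho u\|_A^2&=\sum_{\{x,y\}}c_{xy}\,\rho(x)\rho(y)\,|u(x)-u(y)|^2
 +\langle\rho\,(A\rho)\,|u|^2\rangle.\label{eq:ground}
\end{align}

For $U\subset\cN$ with Boolean restriction matrix $R_U$, let
$G_U:=R_U^*(R_UAR_U^*)^{-1}R_U$ and $\cH_U:=I-G_UA$. Thus $\cH_Uu=u$ outside
$U$ and $A\cH_Uu=0$ on $U$. The matrix $\cH_U$ is an $A$-orthogonal projection,
and the discrete maximum principle gives
\[
 G_U\ge0,\qquad \cH_U\ge0,\qquad \cH_U\one=\one-G_Us\le\one .
\]

Convergence for a preconditioned matrix $B=M^{-1}A$ is measured by
\[
 \cR_n(B):=\min\{\|p(B)\|_A \;:\; \deg p\le n,\ p(0)=1\}.
\]
After $n$ steps, the relative residual of left-preconditioned GMRES in the
energy inner product is at most $\cR_n(B)$. That of right-preconditioned GMRES
in the Euclidean inner product is at most $(\cond_2A)^{1/2}\,\cR_n(B)$, since
$p(AM^{-1})=Ap(B)A^{-1}$.

\subsection{Domain decomposition preconditioners}

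\paragraph{Decomposition}
The sets $\cN_1,\dots,\cN_J$ cover $\cN$, and each index belongs to at most $k$
of them. Let $P_j:=G_{\cN_j}A$ be the $A$-orthogonal projection on the vectors
supported in $\cN_j$. Since a pair $\{x,y\}$ meets at most $2k$ subdomains,
\begin{equation}\label{eq:colour}
 \Big\|\sum_jv_j\Big\|_A^2\le2k\sum_j\|v_j\|_A^2
 \qquad\text{if each $v_j$ is supported in $\cN_j$.}
\end{equation}
Sums over $j$ always run from $1$ to $J$.

\paragraph{One-level preconditioner}
A partition of unity is a family of vectors $\chi_j\ge0$, supported in $\cN_j$,
with $\sum_j\chi_j=\one$. The original method~\cite{CS} has
$\chi_j(x)\in\{0,1\}$. We set
\[
 M_{\rm RAS}^{-1}:=\sum_j\chi_jG_{\cN_j},\qquad
 T:=M_{\rm RAS}^{-1}A=\sum_j\chi_jP_j,\qquad
 E:=I-T=\sum_j\chi_j\cH_{\cN_j}.
\]

\paragraph{Two-level preconditioner}
Let $Z$ be a coarse space and $P_0=M_0^{-1}A$ the $A$-orthogonal projection on
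$Z$. For $0<\omega\le1$, the preconditioner
$M_{\rm RAS}^{-1}+\omega M_0^{-1}(I-AM_{\rm RAS}^{-1})$ yields the matrix
\[
 T_{Z,\omega}:=I-(I-\omega P_0)E=T+\omega P_0E .
\]
The usual multiplicative coarse correction, as in~\cite{NP,SMS}, is $\omega=1$.
The one-level method is $Z=\{0\}$.

\paragraph{Additive Schwarz constant}
The theory of AS provides numbers $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
 \|u\|_A^2\le\kappa\Big(\|P_0u\|_A^2+\sum_j\|P_ju\|_A^2\Big)
\end{equation}
for all $u$. This says that the smallest eigenvalue of the AS operator
$P_0+\sum_jP_j$ is at least $1/\kappa$. One can always take for $\kappa$ the
condition number of that operator.

\subsection{Splitting of the error}

Let $\cI$ be the set of indices that belong to a single subdomain, and let
$\cO:=\cI^c$ be the overlap. We write $\cI_j:=\cI\cap\cN_j$ and
$\cO_j:=\cO\cap\cN_j$. The union of the artificial boundaries is
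\[
 \Sigma:=\bigcup_j\{x\notin\cN_j \;:\; a_{xy}\ne0\text{ for some }y\in\cN_j\}.
\]
We introduce the non-negative matrices
\[
 K_j:=\cH_{\cO_j}\one_{\cN_j^c},\qquad K:=\sum_j\chi_jK_j .
\]
The vector $K_ju$ equals $u$ outside $\cN_j$, vanishes on $\cI_j$, and
satisfies $AK_ju=0$ on $\cO_j$. Hence $Ku$ is supported in $\cO$ and depends
only on the values of $u$ on $\Sigma$. Moreover $K\one\le\one$.

\begin{assumption}\label{ass:theta}
There is $\theta\in(0,1]$ such that $K\one\le1-\theta$ on $\Sigma$.
\end{assumption}

This is checked with one local solve per subdomain. It only concerns the
indices of $\Sigma\cap\cO$, which belong to two subdomains and are adjacent to
a third one. Without such cross points, $\theta=1$ for every $A$. The general
finite element case is treated in Lemma~\ref{lem:growth}. From now on, and
until \S~\ref{sec:classical}, Assumption~\ref{ass:theta} holds and $c,C$ are
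positive constants that depend only on $\theta$ and $k$.

With $\|u\|_{\infty,\Sigma}:=\max_\Sigma|u|$ we have
\begin{equation}\label{eq:Kinf}
 \|Ku\|_\infty\le\|u\|_{\infty,\Sigma},\qquad
 \|Ku\|_{\infty,\Sigma}\le(1-\theta)\|u\|_{\infty,\Sigma},
\end{equation}
so the spectral radius of $K$ is at most $1-\theta$.

\begin{lemma}\label{lem:split}
The matrix $T$ is invertible. For any $u$, set
\begin{equation}\label{eq:notation}
 w:=Tu,\qquad\phi:=(I-K)^{-1}w,\qquad\phi_j:=K_j\phi,\qquad\psi:=u-\phi .
\end{equation}
Then $Eu=\psi+K\phi$ and $A\psi=-A\phi_j$ on $\cN_j$. In particular $A\psi=0$
on $\cO$.
\end{lemma}

\begin{proof}
Start from an arbitrary $w$, define $\phi$ and $\phi_j$ as above, and let
$\psi:=-A^{-1}\sum_j\one_{\cI_j}A\phi_j$. Then $A(\psi+\phi_j)$ vanishes on
$\cI_j$ by construction, and on $\cO_j$ because both terms do. Outside $\cN_j$
we have $\psi+\phi_j=\psi+\phi$. Hence $\cH_{\cN_j}(\psi+\phi)=\psi+\phi_j$. It
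follows that $E(\psi+\phi)=\psi+K\phi$ and $T(\psi+\phi)=w$. So $T$ is onto,
and $T^{-1}w=\psi+\phi$.
\end{proof}

\subsection{Superharmonic partition of unity}

The key tool is a second partition of unity $(\rho_j)$, together with a weight
$\nu$ on $\Sigma$. Let $s_j:=s\one_{\cN_j}/\sum_i\one_{\cN_i}$, so that
$\sum_js_j=s$.

\begin{definition}\label{def:rho}
With $e_j:=\cH_{\cO_j}\one_{\cI_j}+G_{\cO_j}s_j$ and
$f:=-\sum_j\one_{\cN_j^c}Ae_j$, we set
\[
 \nu:=\sum_{n\ge0}(K^*)^nf,\qquad
 \rho_j:=e_j+G_{\cO_j}(\chi_j\nu),\qquad
 \nu_j:=-\one_{\cN_j^c}A\rho_j .
\]
\end{definition}

The following picture motivates the definition but is not used in the proofs.
The random walk with rates $c_{xy}$ carries a label $j$ until it leaves
$\cN_j$, and then draws a new label with probabilities $\chi_i$. In the
stationary regime, $\rho_j(x)$ is the probability of the label $j$ at $x$, and
$\nu(x)$ is proportional to the rate of label changes at $x$.

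\begin{lemma}\label{lem:rho}
The family $(\rho_j)$ is a partition of unity, and
$\rho_j\ge(\one-K_j\one)/k$. The vectors $\nu_j$ are non-negative and supported
in $\Sigma\setminus\cN_j$. Moreover,
\begin{equation}\label{eq:Arho}
 \sum_j\nu_j=\nu,\qquad K^*\nu\le\nu,\qquad A\rho_j=s_j+\chi_j\nu-\nu_j .
\end{equation}
\end{lemma}

\begin{proof}
If $v\ge0$ is supported in $\cN_j$, then $-\one_{\cN_j^c}Av$ is non-negative
and supported in $\Sigma\setminus\cN_j$. So $f$, $\nu$, $\rho_j$ and $\nu_j$
are non-negative. Since
$K_j^*\chi_j=-\one_{\cN_j^c}AG_{\cO_j}\chi_j$, we have
$\sum_j\nu_j=f+K^*\nu=\nu$, and hence $K^*\nu\le\nu$.

The formula for $A\rho_j$ holds by construction on $\cO_j\cup\cN_j^c$, a set
that contains $\cO$. Summing over $j$ gives $A\sum_j\rho_j=s=A\one$ on $\cO$.
As $\sum_j\rho_j=1$ on $\cI$, we get $\sum_j\rho_j=\one$. On $\cI_j$ we then
have $A\rho_j=s-\sum_{i\ne j}A\rho_i=s+\nu$, which is the remaining case
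of~\eqref{eq:Arho}. Finally,
$\one-K_j\one=G_{\cO_j}s+\cH_{\cO_j}\one_{\cI_j}\le ke_j\le k\rho_j$.
\end{proof}

We attach to $\rho_j$ two positive semi-definite forms,
\[
 b_j(u,v):=\langle\rho_j\Gamma(u,v)\rangle+(u,v)_{s_j},\qquad
 \hat b_j(u,v):=b_j(u,v)+(u,v)_{\chi_j\nu}.
\]
They satisfy $\sum_jb_j(v,v)=2\|v\|_A^2$. Multiplying~\eqref{eq:gamma} by
$\rho_j$, summing over $\cN$ and using~\eqref{eq:Arho}, we obtain the Green
formula
\begin{equation}\label{eq:green}
 \hat b_j(u,v)=(u,v)_{\nu_j}+(u,\rho_jv)_A+(\rho_ju,v)_A .
\end{equation}
Since $0\le\rho_j\le1$ and $\rho_jA\rho_j\le s_j+\chi_j\nu$,
identity~\eqref{eq:ground} gives
\begin{equation}\label{eq:cacc}
 \|\rho_ju\|_A^2\le\hat b_j(u,u).
\end{equation}
The energy near the overlap is denoted by
$|v|_\cO^2:=\sum_{x\in\cO\cup\Sigma}\Gamma(v,v)(x)\le2\|v\|_A^2$.

\begin{lemma}\label{lem:est}
With the notation~\eqref{eq:notation}, for all $u$ and $v$,
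\begin{gather}
 \re(u,w)_\nu\ge\tfrac12\|w\|_\nu^2,\label{eq:accretive}\\
 \sum_j\hat b_j(\phi_j,\phi_j)=\|\phi\|_\nu^2\le4\theta^{-2}\|w\|_\nu^2,
 \label{eq:phi}\\
 |(w,v)_\nu-(\psi,v)_A|\le C\,\|w\|_\nu\,|v|_\cO,\label{eq:comm}\\
 \sum_j\|P_j\psi\|_A^2\le C\,\|w\|_\nu^2 .\label{eq:local}
\end{gather}
\end{lemma}

\begin{proof}
Let $h_j:=\cH_{\cN_j}u$. Then $(h_j,\rho_jh_j)_A=0$, so~\eqref{eq:green} gives
$\hat b_j(h_j,h_j)=\|u\|_{\nu_j}^2$. By convexity,
\[
 \|u-w\|_\nu^2=\|Eu\|_\nu^2\le\sum_j\|h_j\|_{\chi_j\nu}^2
 \le\sum_j\hat b_j(h_j,h_j)=\|u\|_\nu^2,
\]
which is~\eqref{eq:accretive}.

The vector $\rho_j\phi_j$ is supported in $\cO_j$, where $A\phi_j=0$. So
likewise $\hat b_j(\phi_j,\phi_j)=\|\phi\|_{\nu_j}^2$. On $\Sigma$ we have
$|K\phi|^2\le(1-\theta)K|\phi|^2$ by the Cauchy--Schwarz inequality. With
$K^*\nu\le\nu$, this gives $\|K\phi\|_\nu\le\sqrt{1-\theta}\,\|\phi\|_\nu$.
Hence $\|w\|_\nu\ge\frac\theta2\|\phi\|_\nu$, and~\eqref{eq:phi} follows.

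Next, apply~\eqref{eq:green} to the pair $(\phi_j,v)$. By
Lemma~\ref{lem:split}, $(\phi_j,\rho_jv)_A=-(\psi,\rho_jv)_A$. Summing over $j$
and using $w=\phi-\sum_j\chi_j\phi_j$, we find
\[
 (w,v)_\nu-(\psi,v)_A=\sum_jb_j(\phi_j,v)-\Big(\sum_j\rho_j\phi_j,\,v\Big)_A .
\]
Write the right-hand side as a sum over indices and pairs $\{x,y\}$. As
$\phi_j=0$ on $\cI_j$, only those that meet $\cO\cup\Sigma$ contribute. By the
Cauchy--Schwarz inequality, \eqref{eq:colour}, \eqref{eq:cacc}
and~\eqref{eq:phi}, its modulus is at most
$(\sqrt2+\sqrt{2k})\|\phi\|_\nu|v|_\cO$. This proves~\eqref{eq:comm}.

Finally, let $v:=P_j\psi$. It vanishes outside $\cN_j$, and $Av=-A\phi_j$ on
$\cN_j$. In particular $Av=0$ on $\cO_j$, which contains the supports of
$(1-\rho_j)v$ and $\rho_j\phi_j$. Thus~\eqref{eq:green} gives
$\hat b_j(v,v)=2\|v\|_A^2$ and $\hat b_j(\phi_j,v)=-\|v\|_A^2$. The
Cauchy--Schwarz inequality yields $\|v\|_A^2\le2\hat b_j(\phi_j,\phi_j)$,
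and~\eqref{eq:local} follows from~\eqref{eq:phi}.
\end{proof}

\subsection{Polynomials on a cusp}

For $\ell,L\ge1$ and $\varepsilon\ge0$, consider the region
\begin{equation}\label{eq:cusp}
 \Lambda_\ell:=\Big\{\lambda\in\mathbb C \;:\;
 \frac1{\ell L}\le\re\lambda\le\ell,\quad
 |\im\lambda|\le\ell\,\re\lambda\,\big(\varepsilon+\sqrt{\re\lambda}\big)\Big\}.
\end{equation}
We use the following theorem of K\"ovari and Pommerenke~\cite{KP}, which was
applied to GMRES in~\cite{BGT}. Let $\mathcal L$ be a compact convex set, and
let $\Phi$ map its exterior conformally onto the exterior of the unit disc,
with $\Phi(\infty)=\infty$. Then the Faber polynomial $F_m$, of degree $m$,
satisfies $|F_m-\Phi^m|\le1$ outside $\mathcal L$. In particular $|F_m|\le2$ on
$\mathcal L$.

\begin{lemma}\label{lem:poly}
Let $\varepsilon\le1/(3\ell)$. For every $n$ there is a polynomial $p$ of
degree at most $n$, with $p(0)=1$, such that
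$|p|\le30\exp(-c\,nL^{-1/2-\ell\varepsilon})$ on $\Lambda_\ell$. Here $c>0$
depends only on $\ell$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $\ell$. After dividing $\lambda$ by a
constant, we work on a set where, with $r=\re\lambda$ and $t=c/L$,
\[
 r\ge2t,\qquad|\lambda|\le\min(\tfrac1{10},Cr),\qquad|\lambda|^2\le r,\qquad
 |\im\lambda|\le r(\ell\varepsilon+C\sqrt r).
\]
Let $\varphi:=3\ell\varepsilon\le1$ and
$a:=\pi/(2\pi-2\varphi)\in[\frac12,\frac12+\ell\varepsilon]$. Let
$\vartheta(\lambda):=|\arg\frac{\lambda-t}{1-\lambda}|$ and let $\mathcal L$ be
the closure of $\{\vartheta\le\varphi\}$. This is a convex lens, or a segment,
with vertices $t$ and $1$. Its exterior map is
\[
 \Phi=\frac{1+\xi}{1-\xi},\qquad\xi=\Big(\frac{t-\lambda}{1-\lambda}\Big)^a,
 \qquad\text{and}\qquad\Phi(0)\ge e^{2t^a}.
\]
Let $\lambda$ be in our set but not in $\mathcal L$. Then
$|\xi|\le\min(\frac13,C\sqrt r)$ and
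\[
 \vartheta\le\frac{|\im\lambda|}{r-t}+\frac{|\im\lambda|}{1-r}
 \le\frac{3|\im\lambda|}r\le\varphi+C\sqrt r .
\]
Therefore
\[
 \log|\Phi|=\tfrac12\log\Big(1+\frac{4\re\xi}{|1-\xi|^2}\Big)
 \le5\re\xi=5|\xi|\sin\big(a(\vartheta-\varphi)\big)\le Cr .
\]
So $|F_m|\le2e^{Cmr}$ on the whole set. On the other hand
$|1-\lambda|^2\le1-r\le e^{-r}$. For a fixed integer $q\ge2C$, the polynomial
$p=F_m(\lambda)(1-\lambda)^{qm}/F_m(0)$ thus satisfies
$|p|\le2/(e^{2mt^a}-1)$. This is at most $4e^{-2mt^a}$ if $e^{2mt^a}\ge2$, and
otherwise $p=1$ obeys that bound. We conclude by taking
$m=\lfloor n/(q+1)\rfloor$.
\end{proof}

\subsection{Two-level method analysis}

Two more quantities enter the estimate. The first one measures the
compatibility of the coarse space with RAS.

\begin{definition}\label{def:beta}
Let $\beta\ge0$ be such that
\[
 |(Tu,v)_\nu-(Eu,v)_A|\le\beta\,\|Tu\|_\nu\,\|v\|_A
 \qquad\text{for all $u$ and all $v\in Z$.}
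\]
\end{definition}

The second one only appears in front of the exponential.

\begin{definition}\label{def:gamma}
Let $\gamma\ge1$ be either $(\#\cN\cond_2A)^{1/2}$, or any number such that
$\|K\phi\|_A\le\gamma\|\phi\|_\nu$ for all $\phi$.
\end{definition}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{ass:M} and~\ref{ass:theta} hold, and
let~\eqref{eq:kappa} hold at least for all $u$ with $Au=0$ on $\cO$. Set
$\varepsilon:=\beta\sqrt\omega$ and $L:=\kappa/\omega$. There are positive
constants $\varepsilon_0,c,C$, depending only on $\theta$ and $k$, such that if
$\varepsilon\le\varepsilon_0$, then
\begin{equation}\label{eq:main}
 \cR_n(T_{Z,\omega})\le C\gamma\sqrt L\,
 \exp\big(-c\,n\,L^{-1/2-C\varepsilon}\big),\qquad n\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\varepsilon\le1$. For any $u$ we use the
notation~\eqref{eq:notation} and set $z:=\omega P_0Eu$, so that
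$T_{Z,\omega}u=w+z$. Let
\[
 X:=(u,w)_\nu,\quad D:=(w+z,w)_\nu,\quad
 V^2:=\|w\|_\nu^2+\|\psi\|_A^2,\quad
 Y^2:=\|w\|_\nu^2+\omega^{-1}\|z\|_A^2 .
\]

\emph{Step 1: the quotient $D/X$ lies in a cusp.}
Since $X=(\phi,w)_\nu+(\psi,w)_\nu$, estimates~\eqref{eq:phi}
and~\eqref{eq:comm} with $v=\psi$ give
$\big|X-\|\psi\|_A^2\big|\le C\|w\|_\nu V$. In particular
$\re X\ge\frac12\|\psi\|_A^2-C\|w\|_\nu^2$. Together
with~\eqref{eq:accretive}, this yields
\begin{equation}\label{eq:X}
 cV^2\le\re X\le|X|\le CV^2,\qquad|\im X|\le CYV .
\end{equation}
We have $(Eu,z)_A=\omega^{-1}\|z\|_A^2$, so Definition~\ref{def:beta} with
$v=z$ gives
\begin{equation}\label{eq:D}
 |D-Y^2|\le\beta\|w\|_\nu\|z\|_A\le\tfrac12\varepsilon Y^2 .
\end{equation}
Definition~\ref{def:beta} and~\eqref{eq:comm} also give
$|(Eu-\psi,v)_A|\le(C+\beta)\|w\|_\nu\|v\|_A$ for $v\in Z$. Hence
\[
 \|\omega^{-1}z-P_0\psi\|_A\le(C+\beta)\|w\|_\nu\le C\omega^{-1/2}\|w\|_\nu .
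\]
This implies both $Y\le CV$ and $\|P_0\psi\|_A\le C\omega^{-1/2}Y$. Now
apply~\eqref{eq:kappa} to $\psi$ and use~\eqref{eq:local}. We obtain
\begin{equation}\label{eq:VY}
 cY^2\le V^2\le CLY^2 .
\end{equation}
Suppose $V\ne0$, and set $\mu:=D/X$ and $y:=Y^2/V^2\in[c/L,C]$.
By~\eqref{eq:X} and~\eqref{eq:D},
\[
 (c-C\varepsilon)\,y\le\re\mu\le Cy,\qquad
 |\im\mu|\le Cy\,(\varepsilon+\sqrt y).
\]
So, for $\varepsilon_0$ small enough, $\mu$ belongs to the region
$\Lambda_\ell$ of~\eqref{eq:cusp} for some $\ell=\ell(\theta,k)$. We enlarge
$\ell$ so that $\Lambda_\ell$ contains the disc $|\lambda-1|\le1-\theta/2$, and
then decrease $\varepsilon_0$ so that $\varepsilon_0\le1/(6\ell)$.

\emph{Step 2: the spectrum.}
Let $\lambda\notin\Lambda_\ell$ and $g:=\lambda u-T_{Z,\omega}u$. Then
$\lambda X-D=(g,w)_\nu$, and $|(g,w)_\nu|\le CV\|g\|_A$ by~\eqref{eq:comm}.
Step~1 gives
\begin{equation}\label{eq:V}
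 V\le C\,\|g\|_A/\dist(\lambda,\Lambda_\ell).
\end{equation}
The definition of $g$ can also be written as
\begin{equation}\label{eq:phieq}
 (\lambda-1)\phi+K\phi=g+z-\lambda\psi .
\end{equation}
If $g=0$, then $V=0$ and so $\psi=z=0$. As $|\lambda-1|$ exceeds the spectral
radius of $K$, also $\phi=0$. Hence the spectrum of $T_{Z,\omega}$ is contained
in $\Lambda_\ell$.

\emph{Step 3: the resolvent.}
Let $\lambda\in\partial\Lambda_{2\ell}$ and $r:=\re\lambda$. Then
$\dist(\lambda,\Lambda_\ell)\ge cr^{3/2}$. Indeed, let $\mu\in\Lambda_\ell$. If
$\re\mu\notin[r/\sqrt2,\sqrt2r]$, then $|\lambda-\mu|\ge r/4$. Otherwise
$\lambda$ lies on a curved side of $\Lambda_{2\ell}$, and
$|\im\lambda|-|\im\mu|\ge(2-2^{3/4})r^{3/2}$. Therefore,
by~\eqref{eq:VY} and~\eqref{eq:V},
\[
 V+\|g+z-\lambda\psi\|_A\le Cr^{-3/2}\|g\|_A .
\]
We claim that $\|K\phi\|_A\le C\gamma r^{-3/2}\|g\|_A$. For the second choice
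of $\gamma$ this follows from~\eqref{eq:phi}. For the first choice,
\eqref{eq:Kinf} and~\eqref{eq:phieq} give
\[
 \|K\phi\|_\infty\le\|\phi\|_{\infty,\Sigma}
 \le2\theta^{-1}\|g+z-\lambda\psi\|_\infty,
\]
and we use $\|v\|_A^2\le\#\cN\,\|A\|_2\|v\|_\infty^2$ and
$\|v\|_\infty^2\le\|A^{-1}\|_2\|v\|_A^2$. Since $|\lambda-1|\ge\frac12$,
equation~\eqref{eq:phieq} now bounds $\phi$, and thus $u=\phi+\psi$. We have
shown that
\[
 \|(\lambda-T_{Z,\omega})^{-1}\|_A\le C\gamma\,(\re\lambda)^{-3/2},
 \qquad\lambda\in\partial\Lambda_{2\ell}.
\]
The integral of this bound along $\partial\Lambda_{2\ell}$ is at most
$C\gamma\sqrt L$. Cauchy's formula, applied to the polynomial of
Lemma~\ref{lem:poly} for $\Lambda_{2\ell}$, gives~\eqref{eq:main}.
\end{proof}

For $Z=\{0\}$ we can take $\beta=0$ and $\omega=1$.

\begin{corollary}\label{cor:one}
Let $\kappa$ satisfy~\eqref{eq:kappa} with $Z=\{0\}$, for instance the
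condition number of one-level AS. Then one-level RAS satisfies
\[
 \cR_n(T)\le C\gamma\sqrt\kappa\,\exp(-cn/\sqrt\kappa).
\]
\end{corollary}

\section{Practical methods}\label{sec:practical}

In \S~\ref{sec:damped} and \S~\ref{sec:weights}, the coarse space $Z$ is
arbitrary and $\kappa$ satisfies~\eqref{eq:kappa} for all $u$. The main example
is GenEO. For any threshold $\tau>0$ it has $\kappa\le C'(1+\tau)$, where $C'$
depends only on the overlap constants of the decomposition,
see~\cite{GenEO} and~\cite[Ch.~7]{DJN}. In \S~\ref{sec:classical} we treat the
piecewise linear coarse space, for which the method needs no adjustment.

\subsection{Arbitrary coarse spaces with a damped correction}\label{sec:damped}

We keep the values of the coarse vectors on $\cI$ and extend them harmonically
to the overlap, in the spirit of~\cite{CDS}. This does not increase the
dimension of the coarse space, although it enlarges the supports.

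\begin{corollary}\label{cor:damped}
Let $Z':=\cH_\cO Z$. There is $\omega_0>0$, depending only on $\theta$ and $k$,
such that for $\omega=\omega_0/\log^2(2\kappa)$,
\[
 \cR_n(T_{Z',\omega})\le C\gamma\sqrt\kappa\log(2\kappa)\,
 \exp\Big(-\frac{c\,n}{\sqrt\kappa\,\log(2\kappa)}\Big).
\]
\end{corollary}

\begin{proof}
Let $Au=0$ on $\cO$ and $v\in Z$. Then $(u,v)_A=(u,\cH_\cO v)_A$ and
$\|\cH_\cO v\|_A\le\|v\|_A$. So the projection of $u$ on $Z'$ is at least as
long as its projection on $Z$, and~\eqref{eq:kappa} holds for such $u$ with the
space $Z'$. For $v\in Z'$ we have $(K\phi,v)_A=0$, because $K\phi$ is supported
in $\cO$. By Lemma~\ref{lem:split} and~\eqref{eq:comm}, we can take $\beta=C$.
For small $\omega_0$ we then have $\varepsilon\le\varepsilon_0$ and
$\varepsilon\log L\le C$, and Theorem~\ref{th:main} applies.
\end{proof}

\subsection{Arbitrary coarse spaces with an adapted partition of unity}
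\label{sec:weights}

We now leave the coarse space and the coarse correction unchanged, and use the
weights $\rho_j$ in the preconditioner itself. Computing them requires no
global solve. Each term of the series in Definition~\ref{def:rho} costs one
solve on each $\cO_j$, and the series converges with ratio $1-\theta$.

\begin{theorem}\label{th:rho}
Let $T^\rho:=\sum_j\rho_jP_j$. For all $u$,
\begin{equation}\label{eq:fov}
 c\sum_j\|P_ju\|_A^2\le\re(T^\rho u,u)_A\le2\sum_j\|P_ju\|_A^2,\qquad
 \|T^\rho u\|_A^2\le4k\re(T^\rho u,u)_A .
\end{equation}
For every coarse space $Z$, the undamped two-level operator
$T^\rho_Z:=I-(I-P_0)(I-T^\rho)$ satisfies
\[
 \cR_n(T^\rho_Z)\le C\exp(-cn/\kappa).
\]
\end{theorem}

\begin{proof}
Let $u_j:=P_ju$, $N^2:=\sum_j\|u_j\|_A^2$ and $B^2:=\sum_j\hat b_j(u_j,u_j)$.
Since $(T^\rho u,u)_A=\sum_j(\rho_ju_j,u_j)_A$, formula~\eqref{eq:green} gives
$B^2=2\re(T^\rho u,u)_A$. By~\eqref{eq:cacc} we get $B^2\le2BN$, and
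by~\eqref{eq:colour} also $\|T^\rho u\|_A^2\le2kB^2$. These are the two upper
bounds in~\eqref{eq:fov}.

For the lower bound, let $v:=\sum_ju_j$, so that $\|v\|_A\le CN$. Let $\psi$ be
the vector attached by~\eqref{eq:notation} to $w=v$. By~\eqref{eq:comm}
and~\eqref{eq:local},
\[
 \|v\|_\nu^2\le\sum_j|(P_j\psi,u_j)_A|+C\|v\|_\nu\|v\|_A\le C\|v\|_\nu N .
\]
Hence $\sum_j\hat b_j(v,v)=2\|v\|_A^2+\|v\|_\nu^2\le CN^2$.
Using~\eqref{eq:green} once more,
\[
 N^2=(u,v)_A=\sum_j(u_j,\rho_jv)_A
 =\sum_j\hat b_j(u_j,v)-(T^\rho u,v)_A\le CBN .
\]
This proves~\eqref{eq:fov}.

Let $P_0u=0$. Then $T^\rho_Zu=(I-P_0)T^\rho u$ also lies in $\ker P_0$, and
$N^2\ge\|u\|_A^2/\kappa$. Consequently
\[
 \Big\|u-\frac1{4k}T^\rho_Zu\Big\|_A^2\le\|u\|_A^2-\frac{B^2}{8k}
 \le\Big(1-\frac c\kappa\Big)\|u\|_A^2 .
\]
The matrix $I-T^\rho_Z$ maps into $\ker P_0$ and has norm at most $1+4k$
by~\eqref{eq:fov}. We conclude with
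$p(\lambda)=(1-\lambda/(4k))^{n-1}(1-\lambda)$.
\end{proof}

Thus the symmetric part of this RAS preconditioner is spectrally equivalent to
AS. With the GenEO space, GMRES needs $O(1+\tau)$ iterations per digit for
every $\tau$.

\subsection{The original method with the piecewise linear coarse space}
\label{sec:classical}

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polyhedron. Let
$\mathcal T_H$ be a simplicial mesh of $\Omega$ and $\mathcal T_h$ a refinement
of it, both shape-regular and quasi-uniform, with maximal element diameters $H$
and $h$. The matrix $A$ is the $\mathbb P_1$ stiffness matrix on $\mathcal T_h$
of $\int_\Omega\sigma\nabla u\cdot\nabla\bar v$, with Dirichlet boundary
conditions and a measurable coefficient $1\le\sigma\le\sigma_{\max}$. The set
$\cN$ consists of the interior nodes. Vectors are identified with finite
element functions, extended by zero outside $\Omega$.

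\begin{assumption}\label{ass:fem}
The elements of $\mathcal T_h$ have no obtuse dihedral angle. The closed sets
$\Omega_j$ cover $\overline\Omega$, have disjoint interiors, and are unions of
at most $C_0$ elements of $\mathcal T_H$. For some $\delta\ge h/C_0$,
\[
 \{x\in\cN:\dist(x,\Omega_j)<\delta\}\subset\cN_j\subset
 \{x\in\cN:\dist(x,\Omega_j)\le C_0\delta\}.
\]
\end{assumption}

Minimal overlap is allowed. By the angle condition, every element matrix has
non-positive off-diagonal entries, so Assumption~\ref{ass:M} holds. In this
subsection, constants depend only on $\Omega$, $C_0$, $\sigma_{\max}$ and the
regularity of the meshes. For $\delta\le H$ we have $k\le C$.

We first verify Assumption~\ref{ass:theta}. The proof is a discrete version of
the arguments of De~Giorgi and Moser~\cite{DG,Moser}.

\begin{lemma}\label{lem:growth}
If $\delta\le cH$, then $(K_j\one)(x)\le1-c$ for all $x\in\cN\cap\Omega_j$.
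\end{lemma}

\begin{proof}
The coefficients $c_{yy'}\ge0$ are defined for all nodes of $\overline\Omega$
by the stiffness matrix without boundary conditions. Set
$\Delta v(y):=\sum_{y'}c_{yy'}(v(y')-v(y))$ and note that
$\sum_{y'}c_{yy'}\le Ch^{d-2}$. The function $g:=K_j\one$ takes values in
$[0,1]$, vanishes on $\cI_j$ and on $\partial\Omega$, and satisfies
$\Delta g=0$ on $\cO_j$. Hence $\Delta g\ge0$ at all nodes at distance less
than $\delta$ from $\Omega_j$.

Let $S\subset\Omega_j$ be a coarse element containing $x$. As $\delta\le cH$,
there is $x'\in S$ with $|x-x'|\le C\delta$ and
$\dist(x',\partial S)>(2C_0+1)\delta$. All nodes within $\delta+h$ of $x'$
belong to $\cI_j$, so $g$ vanishes there.

\emph{Case $\delta\le100h$.}
In each fine element, the edges with $c_{yy'}\ge ch^{d-2}$ connect all the
vertices. Indeed, a non-constant linear function with nodal values $0$ and $1$
has energy at least $c'h^{d-2}$ on the element. Along such an edge in $S$, the
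inequality $\Delta g\ge0$ gives $1-g(y)\ge c\,(1-g(y'))$. The segment $[x,x']$
is covered by a chain of at most $C$ fine elements of $S$, so $1-g(x)\ge c$.

\emph{Case $\delta>100h$.}
For $\eta>0$ let $q:=1+\eta-g$, and let $v\ge0$ be the finite element function
with nodal values $\log((1+\eta)/q)$. These values are a convex increasing
function of $g$, so $\Delta v\ge0$ wherever $\Delta g\ge0$. They vanish where
$g$ does. It suffices to prove $v(x)\le C$ uniformly in $\eta$.

Let $U_r$ be the open $r$-neighbourhood of $[x,x']$. Let $\zeta$ be a cut-off
function equal to $1$ on $U_{\delta/2}$ and to $0$ outside $U_\delta$, with
Lipschitz constant $2/\delta$. Writing nodal values as subscripts, we have
\[
 0\le-\sum_y\frac{\zeta_y^2}{q_y}\,\Delta q(y)
 =\sum_{\{y,y'\}}c_{yy'}\Big[(\zeta_y-\zeta_{y'})^2
 -\Big(\zeta_y\sqrt{q_{y'}/q_y}-\zeta_{y'}\sqrt{q_y/q_{y'}}\Big)^2\Big].
\]
Since $|\sqrt t-1/\sqrt t|\ge|\log t|$, it follows that
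$\int_{U_{\delta/3}}|\nabla v|^2\le C\delta^{d-2}$. The set $U_{\delta/3}$ is
convex and $v=0$ on the ball $B(x',\delta/3)$. The Poincar\'e inequality gives
$\int_{U_{\delta/3}}v^2\le C\delta^d$.

For $t>0$ and $i\ge0$, define $r_i:=2^{-i}\delta/4$, the nodal truncations
$v_i:=(v-t(1-2^{-i}))_+$, and
\[
 m_i:=(h/r_i)^d\sum_{|y-x|\le r_i}v_i(y)^2 .
\]
We have just shown that $m_0\le C$. Suppose $r_i\ge8h$. Let now $\zeta$ equal
$1$ on $B(x,r_{i+1})$ and $0$ outside $B(x,3r_i/4)$, with Lipschitz constant
$4/r_i$, and let $F$ have nodal values $\zeta v_{i+1}$. As $Av_{i+1}\le0$ where
$\zeta\ne0$, identity~\eqref{eq:ground} with $\rho=v_{i+1}$ gives
$\int|\nabla F|^2\le Cr_i^{d-2}m_i$. At the nodes where $F\ne0$ we have
$v_i>2^{-i-1}t$, so $|\operatorname{supp}F|\le Cr_i^d\,4^im_i/t^2$. The
Faber--Krahn inequality
$\int F^2\le C|\operatorname{supp}F|^{2/d}\int|\nabla F|^2$ then yields
\[
 m_{i+1}\le C\,(4^im_i/t^2)^{2/d}\,m_i .
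\]
If $t$ is a large enough constant, induction gives $m_i\le4^{-i}m_0$ up to the
first $i$ with $r_i<8h$. For that index $v_i(x)^2\le8^dm_i\le C$, and so
$v(x)\le t+C$.
\end{proof}

\begin{remark}\label{rem:contrast}
Assumption~\ref{ass:theta} therefore holds with $\theta\ge c$ whenever every
node $x$ has $\chi_j(x)\ge c$ for some $j$ with $x\in\Omega_j$. This covers
the Boolean weights of Theorem~\ref{th:DW} and multiplicity scaling. Moreover,
the proof only uses the contrast of $\sigma$ in $B(x,C\delta)$, and only the
nodes $x\in\Sigma\cap\cO$ matter for $\theta$. Hence the constants $c$ and $C$
in Corollaries~\ref{cor:one} and~\ref{cor:damped} and in Theorem~\ref{th:rho}
do not depend on the coefficient away from the cross points.
\end{remark}

\begin{theorem}\label{th:DW}
Let Assumption~\ref{ass:fem} hold. Let the weights $\chi_j$ be Boolean and
supported in $\Omega_j$, and let $Z$ be the $\mathbb P_1$ space on
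$\mathcal T_H$ with zero boundary values. There are positive constants
$c_0,c,C$, independent of $h$, $\delta$, $H$ and $J$, such that for
$\delta\le c_0H$ and all $n\ge0$,
\begin{align}
 \cR_n(T_{Z,1})&\le C\sqrt{H/h}\;\exp\big(-c\,n\sqrt{\delta/H}\big),
 \label{eq:DW2}\\
 \cR_n(T)&\le C\,(Hh)^{-1/2}\exp\big(-c\,n\sqrt{H\delta}\big).\label{eq:DW1}
\end{align}
\end{theorem}

\begin{proof}
By the small overlap estimates for AS, see~\cite{DW} and~\cite[Ch.~3]{TW},
inequality~\eqref{eq:kappa} holds with $\kappa=CH/\delta$ for this coarse
space, and with $\kappa=C/(H\delta)$ without coarse space. By
Lemma~\ref{lem:growth}, $\theta\ge c$. It remains to estimate $\gamma$ and
$\beta$.

Let $\phi$ be any vector and $\phi_j=K_j\phi$. By Lemmas~\ref{lem:rho}
and~\ref{lem:growth}, $\rho_j\ge c$ on $\cN\cap\Omega_j$. Hence,
by~\eqref{eq:phi},
\begin{equation}\label{eq:bulk}
 \sum_j\int_{\Omega_j}|\nabla\phi_j|^2
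 \le\sum_j\sum_{x\in\cN\cap\Omega_j}\Gamma(\phi_j,\phi_j)(x)
 \le C\|\phi\|_\nu^2 .
\end{equation}
In a coarse element $S\subset\Omega_j$, the function $\phi_j$ vanishes at
distance more than $C\delta$ from $\partial S$. Integrating along the rays
issued from the incentre of $S$ gives
\[
 h^{d-1}\sum_{x\in\cN\cap\partial S}|\phi_j(x)|^2
 \le C\int_{\partial S}|\phi_j|^2\le C\delta\int_S|\nabla\phi_j|^2 .
\]
On $\Omega_j$, write $K\phi=\phi_j+d_j$. At a node $x\in\Omega_j$ we have
$d_j(x)=\phi_i(x)-\phi_j(x)$, where $i$ is the index with $\chi_i(x)=1$. This
vanishes unless $i\ne j$, in which case
$x\in\partial\Omega_i\cap\partial\Omega_j$. By an inverse inequality and the
last two estimates,
\begin{equation}\label{eq:jump}
 \sum_j\int_{\Omega_j}|\nabla d_j|^2
 \le Ch^{d-2}\sum_j\sum_{x\in\cN\cap\partial\Omega_j}|\phi_j(x)|^2
 \le C\,\frac\delta h\,\|\phi\|_\nu^2 .
\end{equation}
So we can take $\gamma=C\sqrt{\delta/h}$.

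Now let $v\in Z$. Its gradient is constant on each coarse element. Therefore
its energy within distance $r$ of the coarse faces is at most
$C(r/H)\|v\|_A^2$. The set $\cO\cup\Sigma$ and the support of $\phi_j$ in
$\Omega_j$ lie within $C\delta$ of these faces, and the support of $d_j$ lies
within $h$ of them. Hence $|v|_\cO\le C\sqrt{\delta/H}\,\|v\|_A$ and,
by~\eqref{eq:bulk} and~\eqref{eq:jump},
\[
 |(K\phi,v)_A|\le C\Big(\sqrt{\frac\delta H}
 +\sqrt{\frac\delta h}\sqrt{\frac hH}\Big)\|\phi\|_\nu\|v\|_A .
\]
Since $Eu=\psi+K\phi$, estimates~\eqref{eq:phi} and~\eqref{eq:comm} show that
we can take $\beta=C\sqrt{\delta/H}$.

For $c_0$ small enough, Theorem~\ref{th:main} thus applies with $\omega=1$. The
factor $L^{C\varepsilon}$ is bounded, because $\sqrt{\delta/H}\log(CH/\delta)$
is. This proves~\eqref{eq:DW2}, and~\eqref{eq:DW1} follows from
Corollary~\ref{cor:one}.
\end{proof}

\section{Comparison with additive Schwarz}\label{sec:comparison}

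The theory of AS allows any overlap, any coarse space and any SPD matrix. The
following examples show that RAS has none of these three properties.

\subsection{A wide overlap can destroy scalability}

Take $\Omega=(0,1)$, $\sigma=1$, $H=1/J$ with $J\ge16$, and a uniform fine mesh
with $H/h$ even. Let $\chi_j$ be the indicator of the nodes of
$I_j:=((j-1)H,jH]$, and let $\cN_j$ consist of the nodes at distance less than
$3H/2$ from $I_j$. Let $Z$ be the piecewise linear coarse space. Then $P_0$ is
the interpolation at the points $jH$, and~\eqref{eq:kappa} holds with
$\kappa=1$. So two-level AS has a bounded condition number. In contrast,
\begin{equation}\label{eq:lower}
 \cR_n(T_{Z,1})\ge\tfrac12\qquad\text{for all }n\le J/16 .
\end{equation}

To see this, let $u(x):=(-1)^j(j-x/H)$ at the nodes of $I_j$. For
$3\le j\le J-2$, the artificial boundary of $\cN_j$ consists of the midpoints
of $I_{j-2}$ and $I_{j+2}$, where $u=(-1)^j/2$. Hence $Eu=(-1)^j/2$ on $I_j$,
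and $(I-P_0)Eu=u$ on $I_j$ for $4\le j\le J-2$. So $T_{Z,1}u$ vanishes at the
nodes farther than $3H$ from $\partial\Omega$. Each further product with
$T_{Z,1}$ extends the support by at most $4H$. If $p(0)=1$ and
$\deg p\le J/16$, then $p(T_{Z,1})u=u$ at the nodes of $(\frac14,\frac34)$.
This interval contains the closures of at least $J/4$ of the $I_j$, and all of
the $I_j$ carry the same energy. This proves~\eqref{eq:lower}.

Thus Theorem~\ref{th:DW} is false without an upper bound on $\delta/H$. In this
example Assumption~\ref{ass:theta} fails.

\subsection{A coarse space can make the preconditioner singular}

Let $A=\operatorname{tridiag}(-1,2,-1)$ on $\cN=\{1,\dots,50\}$, with
$\cN_1=\{1,\dots,34\}$ and $\cN_2=\{17,\dots,50\}$. Let $\chi_1$ be the
indicator of $\{1,\dots,25\}$. Here $\theta=1$. Let $Z$ be spanned by the
piecewise linear function $z$ with values $0,-4,-1,1,4,0$ at the points
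$0,16,25,26,35,51$. Set
\[
 e(x):=\frac{4x}{51}-4\chi_2(x),\qquad u:=z+e .
\]
Then $u(35)=-u(16)=140/51$, and so $Eu=e$. Moreover $\|z\|_A^2=8$ and
$(e,z)_A=-8$, so $P_0e=-z$. Hence $(I-P_0)Eu=u$, that is, $T_{Z,1}u=0$.

So the condition on $\beta\sqrt\omega$ cannot be removed from
Theorem~\ref{th:main}, and Theorem~\ref{th:rho} is false for Boolean weights.

\subsection{General SPD matrices}

Let $A$ be the $5\times5$ circulant matrix with first row $(2,1,0,0,1)$. It is
diagonally dominant, and it is SPD since its eigenvalues are
$2+2\cos(2\pi l/5)$. Take $\cN_j=\{j-1,j,j+1\}$ modulo $5$ and
$\chi_j=\one_{\{j\}}$. Then $M_{\rm RAS}^{-1}$ is circulant with first row
$(1,-\frac12,0,0,-\frac12)$, so $M_{\rm RAS}^{-1}\one=0$. Without a sign
condition, even the one-level preconditioner can therefore be singular.

\section{Conclusion}

For symmetric diagonally dominant M-matrices, the stable decomposition
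estimates of AS carry over to GMRES with RAS, up to constants that depend on
the cross points. For scalar diffusion on non-obtuse meshes with small overlap,
the original two-level method is scalable and has the Dryja--Widlund rate. Any
other coarse space can be used after adapting either the coarse correction or
the partition of unity.

The analysis relies on the maximum principle and on exact local solves. It does
not cover elasticity, high-order elements or non-symmetric matrices, for which
the small-threshold results of~\cite{NP,SMS} remain the available tool. We have
also not decided whether GenEO with a large threshold is always safe when
neither the weights nor the coarse correction are adapted. By
\S~\ref{sec:comparison}, a proof would have to use more about that space than
inequality~\eqref{eq:kappa}.

\begin{thebibliography}{99}

\bibitem{BGT} B.~Beckermann, S.~A.~Goreinov and E.~E.~Tyrtyshnikov.
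Some remarks on the Elman estimate for GMRES.
\emph{SIAM J. Matrix Anal. Appl.} 27 (2005), 772--778.

\bibitem{CDS} X.-C.~Cai, M.~Dryja and M.~Sarkis.
Restricted additive Schwarz preconditioners with harmonic overlap for symmetric
positive definite linear systems.
\emph{SIAM J. Numer. Anal.} 41 (2003), 1209--1231.

\bibitem{CS} X.-C.~Cai and M.~Sarkis.
A restricted additive Schwarz preconditioner for general sparse linear systems.
\emph{SIAM J. Sci. Comput.} 21 (1999), 792--797.

\bibitem{CHS} G.~Ciaramella, M.~Hassan and B.~Stamm.
On the scalability of the Schwarz method. arXiv:1902.03670.

\bibitem{DG} E.~De~Giorgi.
Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali
multipli regolari.
\emph{Mem. Accad. Sci. Torino} (3) 3 (1957), 25--43.

\bibitem{DJN} V.~Dolean, P.~Jolivet and F.~Nataf.
\emph{An Introduction to Domain Decomposition Methods}. SIAM, 2015.

\bibitem{DW} M.~Dryja and O.~B.~Widlund.
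Domain decomposition algorithms with small overlap.
\emph{SIAM J. Sci. Comput.} 15 (1994), 604--620.

\bibitem{EG} E.~Efstathiou and M.~J.~Gander.
Why restricted additive Schwarz converges faster than additive Schwarz.
\emph{BIT} 43 (2003), 945--959.

\bibitem{FS} A.~Frommer and D.~B.~Szyld.
An algebraic convergence theory for restricted additive Schwarz methods using
weighted max norms.
\emph{SIAM J. Numer. Anal.} 39 (2001), 463--479.

\bibitem{HL} Q.~Hu and Z.~Li.
A novel coarse space applying to the weighted Schwarz method for Helmholtz
equations. arXiv:2402.06905.

\bibitem{KP} T.~K\"ovari and Ch.~Pommerenke.
On Faber polynomials and Faber expansions.
\emph{Math. Z.} 99 (1967), 193--206.

\bibitem{KSA} O.~A.~Krzysik, B.~S.~Southworth and H.~Al~Daas.
Two-level convergence of algebraic multigrid with overlapping smoothers and
spectral coarse grids. arXiv:2606.18404.

\bibitem{Lions} P.-L.~Lions.
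On the Schwarz alternating method II: stochastic interpretation and order
properties. In \emph{Domain Decomposition Methods}, SIAM, 1989, 47--70.

\bibitem{Moser} J.~Moser.
A new proof of De Giorgi's theorem concerning the regularity problem for
elliptic differential equations.
\emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.

\bibitem{NP} F.~Nataf and E.~Parolin.
Coarse spaces for non-symmetric two-level preconditioners based on local
extended generalized eigenproblems. arXiv:2404.02758.

\bibitem{SD} M.~Sarkis and M.~Dryja.
Convergence bounds for one-dimensional ASH and RAS.
In \emph{Domain Decomposition Methods in Science and Engineering XXVI},
Springer, 2022.

\bibitem{GenEO} N.~Spillane, V.~Dolean, P.~Hauret, F.~Nataf, C.~Pechstein and
R.~Scheichl.
Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems
in the overlaps.
\emph{Numer. Math.} 126 (2014), 741--770.

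\bibitem{SMS} A.~Strehlow, C.~Ma and R.~Scheichl.
Fast-convergent two-level restricted additive Schwarz methods based on optimal
local approximation spaces. arXiv:2408.16282.

\bibitem{TW} A.~Toselli and O.~Widlund.
\emph{Domain Decomposition Methods: Algorithms and Theory}. Springer, 2005.

\end{thebibliography}

\end{document}
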